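\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}
\def\Aff{{\rm Aff}}
\def\Lip{{\rm Lip}}
\def\Z{\mathcal{Z}}
\def\Q{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the relaxation theorems in nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the relaxation theorems of Anza Hafsa and Mandallena for energies that blow up under complete compression but allow orientation reversal. The singularity is removed by adding a large multiple of one fixed map, whose gradient is a Vandermonde matrix up to signs. All dimensions are treated together, without symmetry assumptions, rank-one convexity or convex integration.
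\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}
Let a bounded open Lipschitz set $\Omega\subset\RR^N$ be the reference configuration of an elastic body, with Borel stored-energy function $W:\MM^{m\times N}\to[0,+\infty]$. Strings, membranes and solids correspond to $m=3$ and $N=1,2,3$. For $m\geq N$, a gradient $\xi$ multiplies $N$-dimensional volume by
$$
J(\xi):=\sqrt{\det(\xi^{\rm T}\xi)},
$$
the product of its $N$ singular values. In the three physical cases $J(\xi)$ equals $|\xi|$, $|\xi_1\wedge\xi_2|$ and $|\det\xi|$ respectively. To allow $W(\xi)\to+\infty$ as $J(\xi)\to0$, we fix $p\in\,]1,+\infty[$ and bound $W$ only away from the degenerate matrices:
\begin{itemize}
\item[(C)] {\em $m\geq N$, and for some $\alpha,\beta>0$ one has $W(\xi)\leq\beta(1+|\xi|^p)$ whenever $J(\xi)\geq\alpha$.}
\end{itemize}
We call $W$ {\em coercive} if $W\geq C|\cdot|^p$ for some $C>0$. An example with both properties is $W(\xi)=|\xi|^p+1/J(\xi)$.

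Let $g:\Omega\to\RR^m$ be piecewise affine, let $W^{1,p}_g:=g+W^{1,p}_0(\Omega;\RR^m)$, and let $\Q W$ be the quasiconvex envelope of $W$. For $u\in W^{1,p}_g$ put
$$
I(u):=\int_\Omega W(\nabla u)\,dx,\qquad \Q I(u):=\int_\Omega \Q W(\nabla u)\,dx,
$$
and give both functionals the value $+\infty$ on the rest of $W^{1,p}(\Omega;\RR^m)$. Weak convergence in this space is written $\wto$. To relax the minimization of $I$ is to establish the following:
\begin{itemize}
\item[(R$_1$)] {\em $\inf I=\inf\Q I$;}
\item[(R$_2$)] {\em every weak limit of a minimizing sequence of $I$ minimizes $\Q I$;}
\item[(R$_3$)] {\em every minimizer of $\Q I$ is the weak limit of a minimizing sequence of $I$.}
\end{itemize}

\begin{theorem}\label{T1}
A coercive $W$ satisfying {\rm(C)} has properties {\rm(R$_1$)}, {\rm(R$_2$)} and {\rm(R$_3$)}.
\end{theorem}

Each of the conditions (C$_1$), (C$_2$), (C$_3$) of Anza Hafsa and Mandallena \cite{AM} implies (C). Theorem \ref{T1} therefore contains \cite[Theorems 1.1--1.3]{AM}. It does not need the frame indifference and isotropy assumed there for $N=3$.

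\subsection{Outline of the paper}
Let $Y:=\,]0,1[^N$. For a bounded open set $D\subset\RR^N$, let $\Lip_0(D;\RR^m)$ be the space of Lipschitz maps $\RR^N\to\RR^m$ vanishing outside $D$. Put
\begin{gather*}
\Z_\infty W(\xi):=\inf\left\{\int_YW(\xi+\nabla\phi)\,dx:\phi\in\Lip_0(Y;\RR^m)\right\},\\
\overline I(u):=\inf\left\{\liminf_{n\to+\infty}I(u_n):u_n\wto u\right\}.
\end{gather*}
We say that $f$ has {\em $p$-growth} if $0\leq f\leq c(1+|\cdot|^p)$ for some $c>0$, and we abbreviate ``sequentially weakly lower semicontinuous'' to {\em swlsc}. The general result behind Theorem \ref{T1}, valid for all $m,N\geq1$, is the following.

\begin{theorem}\label{T2}
Suppose that $\Z_\infty W$ has $p$-growth.
\begin{itemize}
\item[(i)] $\Q I$ is the greatest swlsc functional below $I$.
\item[(ii)] If $W$ is coercive, then for every $u\in W^{1,p}_g$ there are $u_n\in W^{1,p}_g$ with $u_n\wto u$ and $I(u_n)\to\Q I(u)$. In particular $\overline I=\Q I$.
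\end{itemize}
\end{theorem}

\begin{corollary}\label{Cor}
A coercive $W$ for which $\Z_\infty W$ has $p$-growth has properties {\rm(R$_1$)}, {\rm(R$_2$)} and {\rm(R$_3$)}.
\end{corollary}

These correspond to Theorem 1.4 and Corollary 1.5 of \cite{AM}. The hypothesis there concerns the infimum $\Z W\geq\Z_\infty W$ over piecewise affine $\phi$, so it implies ours. Theorem 1.4 of \cite{AM} does not assume coercivity, and it describes the relaxed functional both as a lower semicontinuous envelope and by the formula defining $\overline I$. Part (i) proves it in the first sense, understood sequentially. In the second sense it is false without a further hypothesis (Remark \ref{R2}). The later accounts \cite{AM09,AM11} assume coercivity, and Remark \ref{R1} gives a weaker sufficient condition.

The proofs rest on two propositions.

\begin{proposition}\label{Pgrowth}
Under {\rm(C)}, the function $\Z_\infty W$ has $p$-growth.
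\end{proposition}

\begin{proposition}\label{Pformula}
If $\Z_\infty W$ has $p$-growth, then it is continuous and equal to $\Q W$.
\end{proposition}

Relaxation for continuous $W$ with $p$-growth is due to Dacorogna \cite{D}, and singular energies were treated by Ben Belgacem \cite{BB}. The reduction to a growth estimate, which we keep, comes from \cite{AM}. There the estimate is proved separately in each dimension. For $N=3$ it takes a case analysis on the rank, another on diagonal matrices, and a polar decomposition. The same authors later removed the symmetry assumptions. The simplest proof known to us is the one in their survey \cite[\S\S2.3--2.6]{AM11} (see also \cite{AM09}), and Theorem \ref{T1} for $m=N$ is already covered by that work. That proof obtains the estimate from three results: the solvability of $|\det(\xi+\nabla\phi)|=\alpha$ with zero boundary values \cite{DR}, a bound of Ben Belgacem on the rank-one convex envelope of $W$, and Fonseca's theorem \cite{F} that a finite $\Z_\infty W$ is rank-one convex. It then uses Fonseca's continuity theorem and Dacorogna's formula to identify $\Q W$.

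The present argument uses none of these five results. The growth estimate comes from a single test map, independent of $\xi$, multiplied by a number large enough to dominate $\xi$. Continuity comes from truncating a linear map. Apart from the density of piecewise affine maps, we quote only the classical semicontinuity theorem for finite integrands, on which the proofs just described also depend.

Several ingredients are borrowed. Lemmas \ref{Ltile} and \ref{Linsert} are the usual insertion of rescaled test maps, as in \cite{D} and \cite[Lemma 3.1]{AM}, and inequality \eqref{self} goes back to \cite{F}. Filling a domain with pyramids is a standard device for scalar problems \cite{C}. The maps with orthogonal gradient of \cite{CP,DMP} could replace our test map, but they are harder to build. Folding maps are also used to avoid degenerate gradients in the recent paper \cite{NPP}. We have not found the scaling argument or the Vandermonde construction of Section 4 in the literature.

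Section 2 collects the tools. Section 3 proves Proposition \ref{Pformula} and Theorem \ref{T2}. Section 4, which is independent of Section 3, proves Proposition \ref{Pgrowth}.

\subsection{Proof of Corollary \ref{Cor} and Theorem \ref{T1}}
We have $\Q I\leq I$, and Theorem \ref{T2}(ii) gives $\inf I\leq\Q I(u)$ for all $u$. This proves (R$_1$). If a minimizing sequence $u_n$ of $I$ converges weakly to $u$, then Theorem \ref{T2}(i) gives $\Q I(u)\leq\lim I(u_n)=\inf\Q I$, which is (R$_2$). For (R$_3$), apply Theorem \ref{T2}(ii) to the minimizer and use (R$_1$). Theorem \ref{T1} follows from the corollary and Proposition \ref{Pgrowth}.\hfill$\square$

\section{Preliminaries}

Matrices carry the Euclidean norm, and $D$ denotes a nonempty bounded open subset of $\RR^N$. A Lipschitz map $u$ is {\em piecewise affine} on $D$ if $\nabla u$ is constant on each of finitely many disjoint open subsets that cover $D$ up to a null set. As in \cite{AM}, these subsets need not be connected. We write $\Aff_0(D;\RR^m)$ for the piecewise affine elements of $\Lip_0(D;\RR^m)$. They form a dense subspace of $W^{1,p}_0(D;\RR^m)$, as one sees by interpolating smooth compactly supported maps on fine simplicial grids.

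We shall twice use the pyramid
$$
d(x):={\rm dist}(x,\RR^N\setminus Y).
$$
On $Y$ it equals $\min_j\min\{x_j,1-x_j\}$. Hence $d\in\Aff_0(Y;\RR)$ and $\nabla d\in\{\pm e_1,\dots,\pm e_N\}$ a.e.\ in $Y$.

A Borel function $f:\MM^{m\times N}\to[0,+\infty]$ is {\em quasiconvex} if $f(\xi)\leq\int_Yf(\xi+\nabla\phi)\,dx$ for all $\xi$ and all $\phi\in\Lip_0(Y;\RR^m)$. For finite $f$ the corresponding inequality for averages over any $D$ follows by enclosing $D$ in a cube. The envelope $\Q W$ is the greatest quasiconvex function below $W$.

\begin{theorem}[Acerbi--Fusco {\cite[Theorem II.4]{AF}}]\label{TAF}
If $f$ is continuous, quasiconvex and has $p$-growth, then $u\mapsto\int_\Omega f(\nabla u)\,dx$ is swlsc on $W^{1,p}(\Omega;\RR^m)$.
\end{theorem}

\begin{lemma}\label{Ltile}
Given $\phi\in\Lip_0(Y;\RR^m)$ and $n\geq1$, there is $\psi\in\Lip_0(D;\RR^m)$ such that $\|\psi\|_\infty\leq\|\phi\|_\infty/n$ and
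$$
\int_Df(\nabla\psi)\,dx=|D|\int_Yf(\nabla\phi)\,dx\quad\hbox{for every Borel }f\geq0.
$$
In particular, $\nabla\psi$ on $D$ has the same essential range as $\nabla\phi$ on $Y$.
\end{lemma}

\begin{proof}
Up to a null set, $D$ is a disjoint union of dyadic cubes $a_j+r_jY\subset D$ with $r_j\leq1/n$. Put $\psi(x):=\sum_jr_j\phi((x-a_j)/r_j)$. The terms have a common Lipschitz constant, and at most one of them is nonzero at any point, so $\psi$ is Lipschitz. Now change variables in each cube and use $\sum_jr_j^N=|D|$.
\end{proof}

\section{Proof of Proposition \ref{Pformula} and Theorem \ref{T2}}

In this section we write $Z:=\Z_\infty W$ and assume that $Z\leq c(1+|\cdot|^p)$.

\begin{lemma}\label{Linsert}
Let $v$ be piecewise affine on $D$ and let $\delta>0$. There are maps $\psi_n\in\Lip_0(D;\RR^m)$, tending uniformly to $0$ and with uniformly bounded gradients, such that
$$
\int_DW(\nabla v+\nabla\psi_n)\,dx\leq\int_DZ(\nabla v)\,dx+\delta\quad\hbox{for all }n.
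$$
\end{lemma}

\begin{proof}
Let $\nabla v=\xi_i$ on the finitely many pieces $D_i$. Choose $\phi_i\in\Lip_0(Y;\RR^m)$ with $\int_YW(\xi_i+\nabla\phi_i)\,dx\leq Z(\xi_i)+\delta/|D|$. Apply Lemma \ref{Ltile} to $\phi_i$, $D_i$ and $n$, and let $\psi_n$ be the sum over $i$ of the resulting maps.
\end{proof}

\subsection{Proof of Proposition \ref{Pformula}}
Let $\phi\in\Aff_0(Y;\RR^m)$, and apply Lemma \ref{Linsert} on $Y$ to $v(x)=\xi x+\phi(x)$. The map $\phi+\psi_1$ is admissible in the definition of $Z(\xi)$. Letting $\delta\to0$, we get
\begin{equation}\label{self}
Z(\xi)\leq\int_YZ(\xi+\nabla\phi)\,dx.
\end{equation}

To prove continuity, take $\zeta\in\MM^{m\times N}$ with $|\zeta|\leq1$, and define $\phi\in\Aff_0(Y;\RR^m)$ by the truncation
$$
\phi_i(x):=\max\big\{-d(x),\,\min\{d(x),(\zeta x)_i\}\big\},\qquad i=1,\dots,m.
$$
Then $|\nabla\phi|\leq\sqrt m$ a.e. Moreover $\phi(x)=\zeta x$ on the open set $\{d>\sqrt N|\zeta|\}$, whose complement in $Y$ has measure at most $2N^{3/2}|\zeta|$. So \eqref{self} gives
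$$
Z(\xi)\leq Z(\xi+\zeta)+2N^{3/2}|\zeta|\,c\big(1+(|\xi|+\sqrt m)^p\big).
$$
Exchanging $\xi$ and $\xi+\zeta$ shows that $Z$ is locally Lipschitz.

Since $Z$ is continuous and has $p$-growth, the functional $u\mapsto\int_DZ(\nabla u)\,dx$ is strongly continuous on $W^{1,p}(D;\RR^m)$. By density, \eqref{self} extends to all $\phi\in\Lip_0(Y;\RR^m)$, so $Z$ is quasiconvex. Taking $\phi=0$ in the definition of $Z$ gives $Z\leq W$. Finally, any quasiconvex $f\leq W$ satisfies $f(\xi)\leq\int_YW(\xi+\nabla\phi)\,dx$ for all admissible $\phi$, that is, $f\leq Z$. Hence $Z=\Q W$.\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}
The set $W^{1,p}_g$ is weakly closed, so Proposition \ref{Pformula} and Theorem \ref{TAF} show that $\Q I$ is swlsc. As $\Q I\leq I$, this also gives $\Q I\leq\overline I$.

Fix $u\in W^{1,p}_g$, and choose $v_k\in g+\Aff_0(\Omega;\RR^m)$ converging strongly to $u$. Then $\Q I(v_k)\to\Q I(u)<+\infty$, by the strong continuity noted above. For each $k$, Lemma \ref{Linsert} provides $v_{k,n}\in W^{1,p}_g$ such that $v_{k,n}\to v_k$ uniformly and weakly as $n\to+\infty$, and
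\begin{equation}\label{rec}
I(v_{k,n})\leq\Q I(v_k)+1/k\quad\hbox{for all }n.
\end{equation}

(i) Let $F\leq I$ be swlsc. Letting $n\to+\infty$ in \eqref{rec} gives $F(v_k)\leq\Q I(v_k)+1/k$. Letting $k\to+\infty$ then gives $F(u)\leq\Q I(u)$. Outside $W^{1,p}_g$ this inequality is trivial.

(ii) Put $u_k:=v_{k,n(k)}$, where $n(k)$ is so large that $\|u_k-v_k\|_\infty\leq1/k$. Then $u_k\to u$ in $L^p$, and $\limsup I(u_k)\leq\Q I(u)$ by \eqref{rec}. Coercivity bounds $\nabla u_k$ in $L^p$, so $u_k\wto u$. Since $\Q I\leq\overline I$, it follows that $I(u_k)\to\Q I(u)$.\hfill$\square$

\subsection{The role of coercivity}
The two remarks below are not used in the proofs.

\begin{remark}\label{R1}
The identity $\overline I=\Q I$ holds as soon as $\Z_\infty(W+|\cdot|^p)$ has $p$-growth. This covers every $W$, coercive or not, that has $p$-growth or satisfies (C). Indeed, Theorem \ref{T2}(ii) applies to $W_\eps:=W+\eps|\cdot|^p$ for $0<\eps\leq1$, and gives $\overline I(u)\leq\int_\Omega\Z_\infty W_\eps(\nabla u)\,dx$ on $W^{1,p}_g$. Exchanging two infima shows that $\Z_\infty W_\eps\downarrow\Z_\infty W$ as $\eps\downarrow0$. Dominated convergence then yields $\overline I\leq\Q I$.
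\end{remark}

\begin{remark}\label{R2}
The $p$-growth of $\Z W$ alone does not imply $\overline I=\Q I$. Take $m=3$, $\Omega=\,]0,1[$, $g=0$ and $a_k:=2^{k^2}$ for $k\geq1$. Let $W(\xi):=0$ if $|\xi|$ is one of the $a_k$, and $W(\xi):=+\infty$ otherwise. Every $\xi$ is the midpoint of a chord of a sphere of radius $a_k$ for large $k$, so $\Z W=\Q W=0$.

Let $h$ be the convex increasing function that interpolates $t^p$ linearly between the nodes $0,a_1,a_2,\dots$ If $u_n\wto u$ and $I(u_n)<+\infty$, then by convexity
$$
\int_0^1h(|u'|)\,dx\leq\liminf_{n\to+\infty}\int_0^1h(|u_n'|)\,dx=\liminf_{n\to+\infty}\int_0^1|u_n'|^p\,dx<+\infty.
$$
Now let $u$ be a sum of tent functions of slope $2a_k$, in a fixed unit direction, over disjoint intervals of length $k^{-2}a_k^{-p}$. Then $u\in W^{1,p}_0$. The slope of $h$ on $[a_k,a_{k+1}]$ is at least $a_{k+1}^{p-1}$, so $h(2a_k)\geq a_ka_{k+1}^{p-1}$ and
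$$
\int_0^1h(|u'|)\,dx\geq\sum_kk^{-2}\,2^{(2k+1)(p-1)}=+\infty.
$$
Thus $\overline I(u)=+\infty$, whereas $\Q I(u)=0$.
\end{remark}

\section{Proof of Proposition \ref{Pgrowth}}

We first build the test map, one component at a time.

\begin{lemma}\label{Lmap}
If $m\geq N$, there are $\phi\in\Lip_0(Y;\RR^m)$ and $a>0$ such that, for a.e.\ $x\in Y$,
$$
|\nabla\phi(x)e|\geq a\quad\hbox{for all unit vectors }e\in\RR^N.
$$
\end{lemma}

\begin{proof}
Any $N$ distinct vectors among
$$
w_j:=(1,j,\dots,j^{N-1}),\qquad j=1,\dots,N^2,
$$
form a Vandermonde matrix, and so are linearly independent. Split these vectors into $N$ disjoint groups of $N$, and let $A_k$ be the invertible matrix whose rows are the $k$-th group.

Lemma \ref{Ltile}, applied to the pyramid $d$, gives $d_k\in\Lip_0(A_kY;\RR)$ with $\nabla d_k\in\{\pm e_1,\dots,\pm e_N\}$ a.e.\ in $A_kY$. Define $\phi\in\Lip_0(Y;\RR^m)$ by
$$
\phi(x):=\big(d_1(A_1x),\dots,d_N(A_Nx),0,\dots,0\big).
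$$
For a.e.\ $x\in Y$ and each $k\leq N$, the $k$-th row of $\nabla\phi(x)$ is, up to sign, a row of $A_k$. These $N$ rows come from different groups, so they are independent. Hence $\nabla\phi$ takes its values a.e.\ in a finite set of injective matrices. Let $a$ be the least of their singular values.
\end{proof}

\noindent{\em Proof of Proposition {\rm\ref{Pgrowth}}.}
Take $\phi$ and $a$ from Lemma \ref{Lmap}. Given $\xi\in\MM^{m\times N}$, put $t:=(\alpha^{1/N}+|\xi|)/a$. Almost everywhere in $Y$, every unit vector $e$ satisfies
$$
|(\xi+t\nabla\phi)e|\geq ta-|\xi|=\alpha^{1/N}.
$$
So all singular values of $\xi+t\nabla\phi$ are at least $\alpha^{1/N}$, and $J(\xi+t\nabla\phi)\geq\alpha$. By (C),
$$
\Z_\infty W(\xi)\leq\int_YW(\xi+t\nabla\phi)\,dx\leq\beta\Big(1+\big(|\xi|+t\|\nabla\phi\|_\infty\big)^p\Big)\leq c(1+|\xi|^p),
$$
where $c$ does not depend on $\xi$.\hfill$\square$

\medskip

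The map $\phi$ is piecewise affine, so the same bound holds for $\Z W$. This also proves \cite[Propositions 1.6--1.8]{AM}.

\end{document}
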